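\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\area{\operatorname{area}}
\def\dens{\operatorname{dens}}
\def\meas{\operatorname{meas}}
\def\dist{\operatorname{dist}}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\cJ{\mathcal J}
\def\cI{\mathcal I}
\def\cB{\mathcal B}
\def\cG{\mathcal G}
\def\cC{\mathcal C}
\def\cO{\mathcal O}
\def\one{\mathbf 1}

\begin{document}
\title[Sharp growth conditions for escaping sets]{Sharp growth conditions for escaping sets of positive Lebesgue measure}
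\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all functions $\varepsilon\geq0$ for which the bound $\log\log M(r,f)\leq(N/2+\varepsilon(r))\log r$ forces an entire function in the Eremenko-Lyubich class with $N$ tracts to have an escaping set of positive area. No regularity of $\varepsilon$ is assumed. Whenever our criterion fails, there is a counterexample with only two singular values. This sharpens results of Aspenberg and Bergweiler and of Cui. We also find the corresponding threshold for arbitrary transcendental entire functions. It lies within order zero, and in particular there are functions of order zero whose Julia set and escaping set have zero area. The proofs compare the iteration with a Markov chain on the half-line.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $f$ be a transcendental entire function. Its \emph{escaping set} $\cI(f)$ consists of the points $z$ with $f^k(z)\to\infty$; see \cite{BR} for a survey. We ask which bounds on the maximum modulus $M(r,f)$ imply that $\cI(f)$ has positive area.

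The function $f$ belongs to the \emph{Eremenko-Lyubich class} $\cB$ if its set $S(f)$ of singular values is bounded. In this case $\cI(f)$ lies in the Julia set $\cJ(f)$ by \cite{EL}, and the components of $\{z:|f(z)|>R\}$, with $R$ large, are called the \emph{tracts} of $f$. If there are $N$ tracts, then $\log\log M(r,f)\geq\frac N2\log r-\cO(1)$ by the Denjoy-Carleman-Ahlfors theorem. It is therefore natural to consider bounds of the form
\begin{equation}\label{growth}
\log\log M(r,f)\leq\left(\frac N2+\varepsilon(r)\right)\log r+\cO(1).
\end{equation}

Extending McMullen's theorem on the sine family \cite{McM}, Aspenberg and Bergweiler \cite{AB} proved that $\area\cI(f)>0$ if $f\in\cB$ has $N$ tracts and satisfies \eqref{growth} with $\varepsilon=1/\Phi$. Here $\Phi$ solves Schr\"oder's equation for $e^{\beta x}$, $0<\beta<1/e$, at the real repelling fixed point. Cui \cite[Theorem 1.1]{Cui} constructed a function in $\cB$ which satisfies \eqref{growth} with $N=1$ and $\varepsilon=1/\log\Phi$ and has $\area\cI(f)=0$. He pointed out that the two choices of $\varepsilon$ are distinguished by the series $\sum\varepsilon(E^k(0))$, where $E(x)=e^x$.

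Our main result decides the question for every $\varepsilon$. It also shows that the answer does not change if only two singular values are allowed.

\begin{theorem}\label{main}
Let $N\in\NN$, let $\varepsilon:[1,\infty)\to[0,\infty)$ be any function, and put
\[
\varepsilon_*(r)=\frac1{\log r}\,\inf_{s\geq r}\varepsilon(s)\log s .
\]
Consider the condition
\begin{equation}\label{criterion}
\meas\Big\{t>0:\ \sum_{k=1}^\infty\varepsilon_*\big(E^k(t)\big)<\infty\Big\}>0 .
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{criterion} holds, then $\area\cI(f)>0$ for every $f\in\cB$ which has at least $N$ tracts and satisfies \eqref{growth}.
\item[(ii)] If \eqref{criterion} fails, then there is an entire function $f$ with $S(f)=\{0,1\}$ and exactly $N$ tracts which satisfies \eqref{growth} for large $r$, even without the term $\cO(1)$, and for which $\area\cJ(f)=\area\cI(f)=0$.
\end{itemize}
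\end{theorem}

Part (i) applies, for instance, if $\varepsilon\leq1/k^2$ on the intervals $[E^k(2),E^k(2.01)]$, whatever $\varepsilon$ is elsewhere. For monotone $\varepsilon$ the criterion takes a familiar form.

\begin{corollary}\label{cor}
Suppose that $\varepsilon$ is non-increasing and $\varepsilon(r)\geq(\log r)^{-1/2}$ for large $r$. Then \eqref{criterion} holds if and only if
\begin{equation}\label{series}
\sum_{k=1}^\infty\varepsilon\big(E^k(0)\big)<\infty .
\end{equation}
\end{corollary}

Indeed, treating $s\leq E(r)$ and $s\geq E(r)$ separately, we find that $\varepsilon(E(r))\leq\varepsilon_*(r)\leq\varepsilon(r)$ for large $r$. By monotonicity, the convergence of $\sum\varepsilon(E^k(t))$ does not depend on $t$. The two theorems quoted above are the cases $\varepsilon=1/\Phi$ and $\varepsilon=1/\log\Phi$.

\begin{remark}
The series \eqref{series} does not decide the question for all smooth non-increasing $\varepsilon$. Let $\varepsilon=1/\log r_j$ on $[r_j,\sqrt{r_{j+1}}]$, and interpolate smoothly in the variable $\log\log r$. If $r_j$ grows fast enough, then the series diverges and $\varepsilon'(r)r\log r\to0$. But $\varepsilon_*(r)\leq1/\log r$, so \eqref{criterion} holds. Thus \cite[Theorem 1.2]{Cui} (we refer to the arXiv version), which asserts the existence of an example of zero area under these two conditions, needs a further hypothesis, such as that of Corollary \ref{cor}.
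\end{remark}

Theorem \ref{main} rests on a criterion that holds in the whole class $\cB$, without any restriction on growth. Let $Y_0,Y_1,\dots$ be independent and uniformly distributed in $[0,2\pi]$, and consider the Markov chain
\begin{equation}\label{chain}
r_{k+1}=\big|f\big(r_ke^{iY_k}\big)\big| .
\end{equation}

\begin{theorem}\label{random}
Let $f\in\cB$. Then $\area\cI(f)>0$ if and only if $\PP(r_k\to\infty)>0$ for all starting values $r_0$ in some set of positive measure.
\end{theorem}

Hence the distribution of $|f|$ on the circles $|z|=r$ determines whether $\cI(f)$ has positive area.

The comparison with \eqref{chain} can also be used outside the class $\cB$. Criteria for positive area in that setting were given in \cite{BCh,Ber}. Answering \cite[Question 9.18]{BR}, Bergweiler and Cui \cite{BC} recently constructed entire functions of any prescribed positive order with $\cI(f)\subset\cJ(f)$ and $\area\cJ(f)=0$. We show that order zero is possible as well, and we locate the threshold. It is the one obtained by formally putting $N=0$ in Corollary \ref{cor}.

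\begin{theorem}\label{small}
Let $\varepsilon:[1,\infty)\to(0,\infty)$ be non-increasing, and consider the bound
\begin{equation}\label{growth0}
\log\log M(r,f)\leq\varepsilon(r)\log r\quad\text{for large }r .
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{series} holds, then $\area\cI(f)>0$ for every transcendental entire function $f$ satisfying \eqref{growth0}.
\item[(ii)] If \eqref{series} fails and $\varepsilon(r)\geq(\log r)^{-1/2}$ for large $r$, then there is a transcendental entire function $f$ satisfying \eqref{growth0} with $\cI(f)\subset\cJ(f)$ and $\area\cJ(f)=0$.
\end{itemize}
\end{theorem}

Part (i) assumes nothing about singular values, zeros or regularity of growth. A closely related series appears in the sharp condition of Rippon and Stallard \cite{RS} for the fast escaping set to be a spider's web.

\medskip
\noindent{\bf\textit{Structure of the article.}} Section 2 collects notation and a lemma on the condition \eqref{criterion}. Theorem \ref{random} is proved in Section 3. In Section 4 we compare the chain with the iteration of $E$ and obtain Theorem \ref{main}(i). The function in Theorem \ref{main}(ii) is constructed in Section 5 from a comb with some teeth removed. Section 6 contains the proof of Theorem \ref{small}.

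\section{Preliminaries}

\subsection{Some definitions and notation}
The set $S(f)$ is the closure of the set of critical and finite asymptotic values of $f$. We write $D(a,r)$ for open disks, $\meas$ for linear measure, $\log^k$ for the $k$-th iterate of the logarithm, and $\dens(A,B)=\area(A\cap B)/\area B$. The letters $c,C$ denote positive constants which may change from line to line and may depend on the function considered. We write $a\asymp b$ if $cb\leq a\leq Cb$.

Koebe's one quarter and distortion theorems are used freely. From probability we need the almost sure convergence of non-negative supermartingales and L\'evy's extension of the Borel-Cantelli lemma \cite[\S\S11.7, 12.15]{Wil}. The latter says that, almost surely, infinitely many events of an adapted sequence occur if and only if the sum of their conditional probabilities given the past diverges.

\subsection{Logarithmic change of variables}\label{logsec}
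Let $f\in\cB$, and let $R>0$ be such that $D(0,R)$ contains $S(f)$ and $f(0)$. For $\rho>0$ put
\begin{equation}\label{u}
u(\zeta)=\rho\log\frac{|f(Re^{\zeta/\rho})|}{R}.
\end{equation}
The following facts are rescaled versions of those in \cite[Section 2]{EL}. Each component $T$ of $\{u>0\}$ is disjoint from its translates by non-zero multiples of $2\pi i\rho$. It is bounded by an analytic curve, and $\re\zeta\to+\infty$ as $\zeta\to\infty$ in $\overline T$. There is a conformal map $F$ of $T$ onto the right half-plane with $\re F=u$ and $F(\infty)=\infty$. For $\rho=1$ we have
\begin{equation}\label{ELest}
|F'|\geq\frac{\re F}{4\pi}.
\end{equation}

\subsection{Iterated logarithms}
For $k\geq1$ and $x\geq E^k(1)$ let
\[
\nu_k(x)=(\log^k)'(x)=\frac1{x\log x\cdots\log^{k-1}x}.
\]
Then $\nu_k$ is decreasing and $\nu_{k+1}(x)=\nu_k(\log x)/x$. The function $-\log\nu_k=\sum_{j=1}^k\log^j$ is concave, and its derivative is $\gamma_k(x)/x$ with $1\leq\gamma_k\leq2$. Hence
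\begin{equation}\label{nu}
\frac{\nu_k(x)}{\nu_k(s)}\leq\exp\Big(\gamma_k(x)\frac{s-x}x\Big),\qquad\text{and}\qquad\frac{\nu_k(x)}{\nu_k(s)}\leq\Big(\frac sx\Big)^2\ \text{ if }s\geq x .
\end{equation}

We call a non-decreasing function $\psi:[0,\infty)\to[0,\infty)$ \emph{summable} if the series $\sum_k\psi(E^k(t))/E^k(t)$ converges on a set of positive measure. Adding a constant does not affect this property. Condition \eqref{criterion} says that
\begin{equation}\label{psi}
\psi(x)=\inf\{\varepsilon(r)\log r:\ \log r\geq x\}
\end{equation}
is summable.

\begin{lemma}\label{onedim}
Let $\psi$ be summable and $L\geq1$. Then there is a compact set $X\subset[3,\infty)$ of positive measure such that the sets $V_k=\bigcup_{t\in X}[\frac12E^k(t),2E^k(t)]$ satisfy
\[
\sum_{k=1}^\infty\int_{V_k}\frac{\psi(Lx)}x\,\nu_k(x)\,dx<\infty .
\]
In particular, $x\mapsto\psi(Lx)$ is summable.
\end{lemma}

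\begin{proof}
The set of convergence is invariant under $E$. So there is a bounded set $X_0\subset[3,\infty)$ of positive measure on which the sum of the series is bounded. By the theorems of Lebesgue and Egorov, there is a compact set $X\subset X_0$ of positive measure such that the density of $X_0$ in intervals meeting $X$ tends uniformly to $1$ as their length tends to $0$.

Let $x\in V_k$. The image of $[x/2,2Lx]$ under $\log^k$ meets $X$, and its length tends to $0$ as $k\to\infty$, uniformly in $x$. By \eqref{nu}, the distortion of $\log^k$ on $[x/2,2Lx]$ is at most $(4L)^2$. For large $k$ the set $E^k(X_0)$ therefore covers at least half of $[Lx,2Lx]$, and so
\[
\frac{\psi(Lx)}x\nu_k(x)\leq\frac Cx\int_{[Lx,2Lx]\cap E^k(X_0)}\frac{\psi(s)}s\nu_k(s)\,ds .
\]
Integrating over $V_k$ and substituting $s=E^k(t)$, we bound the $k$-th term of our series by $C\int_{X_0}\psi(E^k(t))/E^k(t)\,dt$. These integrals have a finite sum. The last assertion follows since $E^k(X)\subset V_k$.
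\end{proof}

\section{Proof of Theorem \ref{random}}

In this section $f$ is at first an arbitrary transcendental entire function. We call a point $z$ with $zf(z)\neq0$ \emph{expanding} if there is a holomorphic function $\tau_z$ in $D(0,20)$ with
\[
\tau_z(0)=0,\qquad|\tau_z'|\leq\tfrac1{20},\qquad f\big(ze^{\tau_z(v)}\big)=f(z)e^v .
\]
If $f\in\cB$, then by \eqref{ELest} every $z$ with $|f(z)|\geq e^{300}R$ is expanding.

For a sequence $\omega=(\omega_k)_{k\geq0}$ in $[-\pi,\pi]$, the \emph{$\omega$-orbit} of $z_0$ is given by $z_{k+1}=e^{i\omega_k}f(z_k)$. The next lemma is a non-autonomous version of the argument by holomorphic motions that Rempe \cite{Rem} used for the class $\cB$.

\begin{lemma}\label{motion}
Let $\omega,\omega'$ be two such sequences, and let $X$ be the set of points whose $\omega$-orbits consist of expanding points. There is a quasiconformal homeomorphism $H$ of the sphere such that, for $z_0\in X$, the $\omega$-orbit $(z_k)$ of $z_0$ and the $\omega'$-orbit $(z'_k)$ of $H(z_0)$ satisfy $1/e\leq|z'_k/z_k|\leq e$ for all $k$.
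\end{lemma}

\begin{proof}
Put $d_k=\omega_k'-\omega_k$. For $z_0\in X$ and $\lambda\in D(0,2)$ consider the equations
\[
s_k=\tau_{z_k}(s_{k+1}-i\lambda d_k),\qquad k\geq0 .
\]
Since $1+4\pi<14$, the right-hand side defines a contraction of the closed unit ball of $\ell^\infty$. Its fixed point $(s_k)$ depends holomorphically on $\lambda$ and vanishes for $\lambda=0$. The points $z_k(\lambda)=z_ke^{s_k}$ satisfy
\[
z_{k+1}(\lambda)=e^{i(\omega_k+\lambda d_k)}f(z_k(\lambda)).
\]

We claim that $z_0\mapsto z_0(\lambda)$ is injective on $X$. If $z_0(\lambda)=\tilde z_0(\lambda)$, then $z_k(\lambda)=\tilde z_k(\lambda)$ for all $k$. Thus $\tilde z_k=z_ke^{\delta_k}$, where $\delta_k=s_k-\tilde s_k$ and $|\delta_k|\leq2$. For $|v|<18$, both $\sigma=\tau_{z_k}(v+\delta_{k+1})$ and $\sigma=\delta_k+\tau_{\tilde z_k}(v)$ solve $f(z_ke^\sigma)=f(\tilde z_k)e^v$. Both take the value $s_k$ at $v=\tilde s_{k+1}-i\lambda d_k$, and $f'(z_ke^{s_k})\neq0$. Hence they coincide. Taking $v=0$ gives $|\delta_k|\leq|\delta_{k+1}|/20$ for all $k$. So $\delta_0=0$, as claimed.

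We have obtained a holomorphic motion of $X$ over $D(0,2)$. By S{\l}odkowski's theorem \cite{Slo} it extends to a holomorphic motion of the sphere, whose maps are quasiconformal \cite{MSS}. Let $H$ be the map belonging to $\lambda=1$.
\end{proof}

Choose $r_0$ at random with a positive density on $(0,\infty)$. Choose $\arg z_0$ and the $\omega_k$ independently and uniformly, and let $|z_0|=r_0$. Then the $\omega$-orbit of $z_0$ has the same law as the sequence $(r_ke^{iY_k})$ from \eqref{chain}. Quasiconformal maps and their inverses preserve sets of zero area. Thus Fubini's theorem and Lemma \ref{motion}, with one of the two sequences equal to $0$, give the following.

\begin{lemma}\label{transfer}
\begin{itemize}
\item[(a)] If, with positive probability, all points $r_ke^{iY_k}$ are expanding and $r_k\to\infty$, then $\area\cI(f)>0$.
\item[(b)] Let $R>0$. If the points whose orbits under $f$ consist of expanding points of modulus greater than $eR$ form a set of positive area, then, with positive probability, $r_k>R$ for all $k$.
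\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{random}]
Let $\cI_\omega$ be the set of points whose $\omega$-orbit tends to $\infty$. By Fubini's theorem it suffices to show that $\area\cI_\omega>0$ implies $\area\cI_{\omega'}>0$, for any $\omega$ and $\omega'$.

If $\area\cI_\omega>0$, then for some $m$ a subset of $\cI_\omega$ of positive area satisfies $|z_k|\geq e^{300}R$ for all $k\geq m$. The corresponding points $z_m$ also form a set of positive area. Lemma \ref{motion}, applied to the sequences shifted by $m$, yields a set of positive area whose orbits for $(\omega'_{m+k})_{k\geq0}$ tend to $\infty$. Its preimage under the non-constant entire function $z_0'\mapsto z_m'$ has positive area and lies in $\cI_{\omega'}$.
\end{proof}

\begin{remark}
Let $f\in\cB$ and suppose that $\meas\{t\in[0,2\pi]:|f(re^{it})|<R\}\geq\theta_0(r)$ for large $r$, where $\theta_0$ is non-increasing. Let $M^k$ denote the iterates of $M(\cdot,f)$. If $\sum\theta_0(M^k(r))=\infty$ for all large $r$, then L\'evy's lemma gives $\PP(r_k\to\infty)=0$, since $r_k\leq M^k(r_0)$. Thus $\area\cI(f)=0$. This extends the statement on $\cI(f)$ in \cite[Theorem 1.3]{Cui} to functions of arbitrary growth.
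\end{remark}

\section{Proof of Theorem \ref{main}(i)}

Let $f\in\cB$ have at least $N$ tracts. We use \eqref{u} with $\rho=N/2$, so that $u$ has period $\pi iN$. Fix components $T_1,\dots,T_N$ of $\{u>0\}$ that correspond to different tracts. Let $W$ be the union of their translates by multiples of $\pi iN$, and extend $F$ periodically to $W$. Put
\[
h(x)=\log\max_yu(x+iy).
\]
We write $\zeta=x+iy$, and $\EE_x$, $\PP_x$ refer to the uniform distribution of $y$ over a period. In the variable $x_k=\rho\log(r_k/R)$ the chain \eqref{chain} becomes
\[
x_{k+1}=u(\zeta_k),\qquad\zeta_k=x_k+i\rho Y_k .
\]

We compare $F$ with the exponential function. For a large constant $x^*$ let
\[
\cG=\big\{\zeta\in W:\ x\geq x^*,\ \ |F'|\geq\tfrac12|F|,\ \ \tfrac12x\leq\log\re F\leq\log|F|\leq2x\big\}.
\]
For $x\geq2E^k(1)$ put
\[
\Lambda_k(\zeta)=\left|\frac{F(\zeta)}{F'(\zeta)}\right|^2\frac{\nu_k(x)}{\nu_k(\log|F(\zeta)|)}\quad\text{if }\zeta\in\cG,\qquad\Lambda_k(\zeta)=0\quad\text{otherwise}.
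\]

\begin{lemma}\label{change}
For every measurable $\chi\geq0$,
\[
\int_{2E^k(1)}^\infty\EE_x\big[\one_\cG\Lambda_k^{-1}\chi(u)\big]\nu_k(x)\,dx\leq\int_{E^{k+1}(1)}^\infty\chi(s)\nu_{k+1}(s)\,ds .
\]
\end{lemma}

\begin{proof}
Substitute $s+it=F(\zeta)$ in each $T_j$ and use $\nu_k(\log|F|)\leq\nu_k(\log s)$. The left-hand side is then at most
\[
\frac N{\pi N}\int_{E^{k+1}(1)}^\infty\chi(s)\nu_k(\log s)\int_\RR\frac{dt}{s^2+t^2}\,ds ,
\]
which equals the right-hand side.
\end{proof}

The next lemma is the main estimate. The deviation of $\Lambda_k$ from $1$ may be of the order of the square root of the relative excess growth. The point is that the first order terms cancel in the mean, as in Kakutani's theorem on product measures \cite{Kak}.

\begin{lemma}\label{key}
Let $\Psi\geq1$ be non-decreasing, and suppose that for every large $x$ there is $t\geq x+1$ with $h(t)\leq t+\Psi(x)$. If $x^*$ is large enough, then there are a constant $C$ and a measurable function $\eta\geq0$ with
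\begin{equation}\label{energy}
\int_{x^*}^x\eta(s)\,ds\leq C\Psi(x)
\end{equation}
such that $\Delta(x)=C(\eta(x)+\Psi(x)/x)$ satisfies
\begin{equation}\label{keyest}
\PP_x(\zeta\notin\cG)\leq\Delta(x)\qquad\text{and}\qquad\EE_x\Lambda_k\leq1+\Delta(x).
\end{equation}
Here $x\geq x^*$, and in the last inequality $k$ is any index with $x\geq2E^k(1)$.
\end{lemma}

\begin{proof}
\emph{Crosscuts.} We start as in the length-area proof of Ahlfors' distortion theorem. Take $x^*$ so large that the sets $T_j\cap\{|F|\leq1\}$ lie in $\{\re\zeta<x^*-1\}$. For $x\geq x^*$ consider the component of $T_j\cap\{\re\zeta<x\}$ which contains this set. Exactly one of the crosscuts of $T_j$ on its boundary separates it from $\infty$. We denote this vertical segment by $\Gamma_j(x)$. The crosscuts $\Gamma_j(x)$ are ordered by $x$. Since $\partial T_j$ is analytic, they depend continuously on $x$ outside a discrete set.

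The function $G=\log F$ maps $\Gamma_j(x)$ onto a curve in $\{\re w>0,\ |\im w|<\pi/2\}$ which joins the two horizontal sides. Let $\ell_j(x)\geq\pi$ be its length, and let $a_j(x)\geq0$ be the infimum of the real part on it. The curve meets the real axis, where $\re G=\log u$. Hence $a_j(x)\leq h(x)$.

Put $D=|G'|$ on the crosscuts $\Gamma_j(x)$ and their translates, and $D=0$ elsewhere. Then $\EE_xD=\sum_j\ell_j(x)/(\pi N)\geq1$. Define
\begin{equation}\label{eta}
\eta(x)=\EE_xD^2-1=\EE_x(D-1)^2+\frac2{\pi N}\sum_{j=1}^N(\ell_j(x)-\pi)
\end{equation}
and
\[
A_j(x)=\frac1\pi\int_{x^*}^x\int_{\Gamma_j(s)}D^2\,dy\,ds .
\]
Thus
\begin{equation}\label{meanA}
\frac1N\sum_{j=1}^NA_j(x)=x-x^*+\int_{x^*}^x\eta(s)\,ds .
\end{equation}

\emph{Proof of \eqref{energy}.} Since $G$ is injective on $T_j$, a comparison of areas gives
\begin{equation}\label{areas}
A_j(s)-A_j(x)\leq a_j(s)+\ell_j(s)-a_j(x)\qquad\text{for }s\geq x\geq x^* .
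\end{equation}
Let $t\geq x+1$ be as in the hypothesis, and put $B(s)=A_j(s)-A_j(x)+a_j(x)-h(t)$. For $x\leq s\leq t$ we have $B(s)\leq\ell_j(s)$, while $\ell_j(s)^2\leq\pi^2NB'(s)$ almost everywhere by the Cauchy-Schwarz inequality. If $B(t-1)>0$, we may integrate $B'/B^2\geq1/(\pi^2N)$ over $[t-1,t]$. In any case $B(t-1)\leq\pi^2N$, that is,
\[
a_j(x)-A_j(x)\leq c_j:=h(t)+\pi^2N-A_j(t-1).
\]
The same argument with $x^*$ in place of $x$, and the same $t$, shows that $c_j\geq0$. By \eqref{meanA},
\[
\frac1N\sum_{j=1}^Nc_j+\int_{x^*}^{t-1}\eta(s)\,ds=h(t)-t+1+x^*+\pi^2N\leq C\Psi(x).
\]
This proves \eqref{energy} and shows that $c_j\leq C\Psi(x)$. Together with \eqref{areas} we obtain
\begin{equation}\label{aA}
-\ell_j(x)\leq a_j(x)-A_j(x)\leq C\Psi(x).
\end{equation}

\emph{The first inequality in \eqref{keyest}.} Fix $x$ and write $\eta=\eta(x)$, $d=\Psi(x)/x\geq1/x$ and $\gamma=\gamma_k(x)$. By \eqref{nu} we have, on $\cG$,
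\begin{equation}\label{Lam}
\Lambda_k\leq|G'|^{-2}\exp\Big(\gamma\,\frac{\log|F|-x}x\Big)\leq4e^2 .
\end{equation}
In proving \eqref{keyest} we may therefore assume that $\eta+d$ is smaller than any given constant. Then $\ell_j(x)\leq C$ by \eqref{eta}. Put $\sigma_j=(A_j(x)-x+x^*)/x$. By \eqref{aA},
\begin{equation}\label{shift}
\frac{\log|F|-x}x=\sigma_j+\cO(d)\qquad\text{on }\Gamma_j(x).
\end{equation}
From $D^2\geq D-|D-1|$ and \eqref{eta} we get $A_j'(s)\geq1-N\sqrt{\eta(s)}$. Hence $\sigma_j\geq-C\sqrt d$, by \eqref{energy} and the Cauchy-Schwarz inequality. In view of \eqref{meanA} and \eqref{energy}, it follows that
\begin{equation}\label{sigma}
0\leq\sum_{j=1}^N\sigma_j\leq Cd\qquad\text{and}\qquad|\sigma_j|\leq C\sqrt d .
\end{equation}

Let $\cG_j$ be the part of $\Gamma_j(x)$ where $D\geq1/2$ and $|\im G|\leq\pi/2-1/x$, and let $\cG'=\bigcup_j\cG_j$, taken modulo $\pi iN$. On $\cG'$ we have $\re F\geq|F|/(2x)$, so $\cG'\subset\cG$ by \eqref{shift} and \eqref{sigma}. By \eqref{eta}, $\PP_x(D<1/2)\leq4\eta$. The part of the curve $G(\Gamma_j(x))$ where $|\im w|>\pi/2-1/x$ has length at most $\ell_j(x)-\pi+2/x$. The points of its preimage with $D\geq1/2$ have at most twice this measure. Using \eqref{eta} again, we obtain
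\begin{equation}\label{bad}
\PP_x(\zeta\notin\cG')\leq C(\eta+d).
\end{equation}

\emph{The second inequality in \eqref{keyest}.} The length of $\Gamma_j(x)$ is at least $\ell_j(x)-\pi N\,\EE_x|D-1|\geq\pi-\pi N\sqrt\eta$, and the sum of these lengths is at most $\pi N$. With \eqref{bad} this gives $\PP_x(\cG_j)=1/N+\cO(\sqrt{\eta+d})$. Thus, by \eqref{sigma},
\[
\sum_{j=1}^N\sigma_j\PP_x(\cG_j)\leq C(\eta+d).
\]
Since $\EE_x(1-D)\leq0$, we also have, by \eqref{eta} and \eqref{bad},
\[
\EE_x\big[\one_{\cG'}(1-D)\big]\leq\EE_x\big[(1-\one_{\cG'})|D-1|\big]\leq C(\eta+d).
\]
On $\cG_j$, the relations \eqref{Lam}, \eqref{shift} and \eqref{sigma} yield
\begin{align*}
\Lambda_k&\leq\big(1+2(1-D)+C(D-1)^2\big)(1+\gamma\sigma_j+Cd)\\
&\leq1+2(1-D)+\gamma\sigma_j+C(D-1)^2+Cd .
\end{align*}
Therefore $\EE_x[\one_{\cG'}\Lambda_k]\leq1+C(\eta+d)$. By \eqref{Lam} and \eqref{bad}, the set $\cG\setminus\cG'$ contributes at most $C(\eta+d)$.
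\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\psi$ be given by \eqref{psi}. For large $x$ choose $r$ with $\log r\geq3x$ and $\varepsilon(r)\log r\leq\psi(3x)+1$. Then $t=\rho\log(r/R)\geq x+1$, and \eqref{growth} gives $h(t)\leq t+\psi(3x)+C$. So Lemma \ref{key} applies with $\Psi(x)=\psi(3x)+C$, and $\Psi$ is summable by Lemma \ref{onedim}.

Take $X$ and $V_k$ from Lemma \ref{onedim}, applied to $\Psi$ with $L=4$. For $x\in V_k$ the set $V_k\cap[x/4,4x]$ has logarithmic measure at least $\log4$. Hence, by \eqref{nu} and \eqref{energy}, for large $k$,
\[
\int_{V_k}\eta\nu_k\leq\int_{V_k}\Big(\int_{s/4}^{4s}\eta\nu_k\Big)\frac{ds}s\leq C\int_{V_k}\frac{\Psi(4s)}s\nu_k(s)\,ds .
\]
The sets $U_k=\log^kV_k$ are bounded, decrease with $k$ and contain $X$. We can thus fix a large $m$ with
\begin{equation}\label{tail}
\sum_{k\geq m}\Big(3\int_{V_k}\Delta\nu_k+\meas U_{k-1}-\meas U_{k+1}\Big)\leq\frac12\meas X .
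\end{equation}

We define functions $q_k$ with $0\leq q_k\leq\nu_k\one_{V_k}$, starting from $q_m=\nu_m\one_{V_m}$, and we keep track of
\[
J_k(q)=\int\Big(2q-\frac{q^2}{\nu_k}\Big).
\]
Given $q_k$, consider the measure $\chi\mapsto\int q_k(x)\EE_x[\one_\cG\chi(u)]\,dx$. By the Cauchy-Schwarz inequality and Lemmas \ref{change} and \ref{key},
\[
\Big(\int q_k(x)\EE_x[\one_\cG\chi(u)]\,dx\Big)^2\leq\int\frac{q_k^2}{\nu_k}(1+\Delta)\cdot\int\chi^2\nu_{k+1}.
\]
So this measure has a density $\tilde q$ with $\int\tilde q^2/\nu_{k+1}\leq\int(1+\Delta)q_k^2/\nu_k$. Moreover, $\int\tilde q\geq\int(1-\Delta)q_k$ by \eqref{keyest}. Hence
\[
J_{k+1}(\tilde q)\geq J_k(q_k)-3\int_{V_k}\Delta\nu_k .
\]
Put $q_{k+1}=\min\{\tilde q,\nu_{k+1}\}\one_{V_{k+1}}$. The expression $2q-q^2/\nu$ attains its maximum $\nu$ at $q=\nu$, so taking the minimum does not decrease $J_{k+1}$. If $x\in V_k$ and $\zeta\in\cG$, then $\log^2u(\zeta)$ lies within distance $\log4$ of $E^{k-1}(X)$. Thus $\tilde q$ vanishes outside $E^2(V_{k-1})$, and the restriction to $V_{k+1}$ decreases $J_{k+1}$ by at most
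\[
\int_{E^2(V_{k-1})\setminus V_{k+1}}\nu_{k+1}=\meas U_{k-1}-\meas U_{k+1}.
\]
Since $J_m(q_m)=\meas U_m\geq\meas X$, we deduce from \eqref{tail} that
\[
\int q_k\geq\frac12J_k(q_k)\geq\frac14\meas X\qquad\text{for all }k\geq m .
\]

Start the chain at time $m$ with the finite measure $q_m\,dx$. By construction, the law of $x_k$ on the event that $x_l\in V_l$ for $m\leq l\leq k$ dominates $q_k\,dx$. Hence, with positive probability, $x_k\in V_k$ for all $k\geq m$, and then $x_k\to\infty$. Theorem \ref{random} gives $\area\cI(f)>0$.
\end{proof}

\section{Construction of an entire function: proof of Theorem \ref{main}(ii)}

Suppose that the function $\psi$ in \eqref{psi} is not summable. Then $\min\{\psi(x),x\}$ is not summable either. Put $\beta(s)=\frac1{20}\min\{\psi(s/N),s\}$. We define a set $K\subset\NN$, with counting function $n_K(s)=\#(K\cap[1,s])$, by the rule that $j\in K$ if and only if $n_K(j-1)+1\leq\beta(j)$. Then
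\begin{equation}\label{nK}
n_K(s)\leq\beta(s)\qquad\text{and}\qquad n_K(2j)>\beta(j)-1\quad\text{for }j\in\NN .
\end{equation}
Indeed, if the second inequality failed, then all integers in $(j,2j]$ would lie in $K$, so that $n_K(2j)\geq j>\beta(j)$. By \eqref{nK} and Lemma \ref{onedim}, the function $n_K$ is not summable.

We use the representation of entire functions with real zeros by combs, which goes back to MacLane and Vinberg; see \cite[Section 2]{EY}. Let $\mathcal M$ be the set of integers $m\geq0$ that lie in none of the intervals $(2^j,2^{j+1})$ with $j\in K$, and let
\[
\cC=\CC\setminus\bigcup_{m\in\mathcal M}\{s\pm2\pi im:\ s\leq0\}.
\]
We call the half-strips between consecutive slits \emph{channels}. Let $\Pi$ be a conformal map of $\CC\setminus(-\infty,0]$ onto $\cC$ which maps $(0,\infty)$ increasingly onto itself.

The semicircles $\{|w|=2\pi2^j,\ \re w>0\}$ determine a prime end of $\cC$, which corresponds to $z=\infty$. So $\Pi(z)\to\infty$ as $z\to\infty$. As $z$ runs from $0$ to $-\infty$ along the upper side of the negative axis, $\Pi(z)$ traces the boundaries of the upper channels one after another. Thus $\im\Pi\in2\pi\ZZ$ there, except at a discrete set of points where $\re\Pi\to-\infty$. By reflection, $g=e^\Pi$ is entire.

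The critical points of $g$ correspond to the ends of the channels, where $g$ has zeros of even order, and to the tips $2\pi im\neq0$, where $g=1$. If $g$ had an asymptotic value in $\CC\setminus\{0\}$, then by symmetry it would have one along a path in the closed upper half-plane. Then $\Pi$ would be bounded on this path, which is impossible. Hence $S(g)=\{0,1\}$. The only tract of $g$ is $\Pi^{-1}(\{\re w>\log R\})$, where we take $R=2$.

\begin{lemma}\label{ggrowth}
For large $r$ we have $\log\log M(r,g)\leq\frac12\log r+2n_K(\log r)+C$.
\end{lemma}

\begin{proof}
For $j\geq0$, the closure of the preimage of the $j$-th semicircle is a Jordan curve $\alpha_j$ around $0$. With $d_j=\dist(0,\alpha_j)$ we have $\log M(d_j,g)\leq2\pi2^j$.

We estimate the modulus $\mu$ of the ring between $\alpha_0$ and $\alpha_j$. Put $V(w)=\log(|w|/2\pi)$ for $\re w\geq0$. If $m<m'$ are consecutive positive elements of $\mathcal M$, then in the two corresponding channels put
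\[
V(s+it)=\log m+\Big(1-\frac{|s|}{2\pi(m'-m)}\Big)^+\log\frac{|t|}{2\pi m}.
\]
The Dirichlet integral of $V$ over each of these channels is at most $2(m'-m)^2/m^2$. By symmetry, $V\circ\Pi$ extends across the negative axis to a locally Lipschitz function on the ring. It has boundary values $0$ and $\ell=j\log2$, and its Dirichlet integral is at most $\pi\ell+4n_K(j)+8$. By Dirichlet's principle,
\[
2\pi\mu\geq\frac{2\pi\ell^2}{\pi\ell+4n_K(j)+8}\geq2\ell-3n_K(j)-6 .
\]
On the other hand, Teichm\"uller's modulus theorem \cite[Chapter 4]{Ahl} gives $e^{2\pi\mu}\leq16(d_j/d_0+1)$. Hence $\log d_j\geq j\log4-3n_K(j)-C$.

With this $C$, let $j$ be the least integer such that $j\log4\geq\log r+3n_K(\log r)+C$. Since $n_K(s)\leq s/20$, we have $j\leq\log r$ for large $r$. Thus $d_j\geq r$, and the lemma follows.
\end{proof}

We define
\[
f(z)=g(az^N),
\]
where $a>0$ is small. Then $S(f)=\{0,1\}$ and $f$ has exactly $N$ tracts. By Lemma \ref{ggrowth} and \eqref{nK}, we can choose $a<R^{-N}$ so that
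\[
\log\log M(r,f)\leq\frac N2\log r+\psi(\log r)\leq\Big(\frac N2+\varepsilon(r)\Big)\log r
\]
for large $r$, and also, since $g(0)=1$, so that
\begin{equation}\label{trap}
|f(z)|<R\qquad\text{for }|z|\leq e^{300}R .
\end{equation}
It remains to show that $\area\cJ(f)=0$.

We use the notation of Section 4. The function $w(\zeta)=\Pi(aR^Ne^{2\zeta})$ maps the strip $\Sigma=\{|\im\zeta|<\pi/2\}$ conformally onto $\cC$. Here $u$ has period $\pi i$. We take $F=\rho(w-\log R)$ on $T=\Sigma\cap\{u>0\}$ and extend it with this period. Let $\phi$ be the inverse of $F|_T$. By \eqref{trap}, $T\subset\{\re\zeta>15\}$. By Lemma \ref{ggrowth}, we may apply Lemma \ref{key} with
\[
\Psi(x)=2n_K(3x)+C .
\]
Put $\theta(x)=\PP_x(u\leq0)$. The last part of the next lemma says that the excess growth of $f$ is matched by a comparable area outside the tracts.

\begin{lemma}\label{geom}
\begin{itemize}
\item[(a)] $|\phi'(v)|\asymp1/|v|$ and $\re\phi(v)\asymp\log|v|$ for large $v$ with $|\im v|\leq\re v$.
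\item[(b)] $\PP_x(\cG)\geq c$ for large $x$.
\item[(c)] $\int_0^{Cx}\theta(s)\,ds\geq c\Psi(x)$ for large $x$.
\end{itemize}
\end{lemma}

\begin{proof}
For real $x$ we have $\dist(w(x),\partial\cC)=w(x)$, so $w'(x)\asymp w(x)$ by Koebe's theorem. Together with the distortion theorem this gives (a).

The Schwarz-Pick lemma, applied to $w^{-1}\circ\exp:\Sigma\to\Sigma$, shows that $w'(x)\geq w(x)$. With Lemma \ref{ggrowth} we get $x-C\leq\log w(x)\leq\frac65x+C$ for large $x$. The distortion theorem for the univalent function $\log w$ now yields $y_0>0$ such that $x+iy\in\cG$ for $|y|\leq y_0$ and large $x$. This proves (b).

If $j\in K$, then $v\mapsto w^{-1}(2^jv)$ is univalent in the fixed domain $\{\re v>0\}\cup\{2\pi<\im v<4\pi\}$. At $v=1$ its derivative is comparable to $1$, and for large $j$ its value is comparable to $j$. Hence the image of $D(-\pi+3\pi i,1)$ has area at least $c$, and for large $j$ it lies in $\{0<\re\zeta<Cj\}$. These images are disjoint, and $u<0$ on them. Since also $\theta=1$ on $(0,1)$, we obtain (c).
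\end{proof}

Let $x_0$ have the density $p_0(x)=e^{-x}$ on $(0,\infty)$. We say that the chain \emph{survives} if $x_k>0$ for all $k$. By \eqref{trap}, a chain that leaves $(0,\infty)$ never returns.

\begin{lemma}\label{as}
Almost surely on the event of survival, $x_k\to\infty$, $\zeta_k\in\cG$ for all large $k$, and the series $\sum\Delta(x_k)$, taken over large $k$, converges.
\end{lemma}

\begin{proof}
On $(0,\infty)$ the variable $x_k$ has a density $p_k$, given by
\begin{equation}\label{pk}
p_{k+1}(s)=\frac1\pi\int_\RR p_k(\re\phi(s+it))\,|\phi'(s+it)|^2\,dt .
\end{equation}
By Koebe's theorems, $|\phi'|\leq2\pi/s$ and $|\phi''/\phi'|\leq4/s$. Suppose that $\log p_k$ has Lipschitz constant $1$ on $[15,\infty)$, as is the case for $k=0$. Then the logarithmic derivative of the integrand with respect to $s$ has modulus at most $15/s$, so $\log p_{k+1}$ has the same property. By induction, all $p_k$ with $k\geq1$, and hence also $p=\sum_{k\geq1}p_k$, satisfy
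\begin{equation}\label{doubling}
p(s)\leq\max\{s/s',s'/s\}^{15}\,p(s').
\end{equation}
The chain leaves $(0,\infty)$ at most once, so $\int\theta p\leq1$. In particular $p$ is finite and locally bounded. A surviving chain stays in $[15,\infty)$, so it tends to $\infty$ almost surely by the Borel-Cantelli lemma.

Put $Q(s)=p(\log s)/s$. By \eqref{pk}, \eqref{doubling} and Lemma \ref{geom}(a), we have $p(s)\geq cQ(s)$ for large $s$. Hence $\int^\infty\theta Q<\infty$. By \eqref{doubling},
\[
Q(2s)\asymp Q(s)\asymp\int_s^\infty Q(t)\frac{dt}t\qquad\text{for }s\geq e .
\]
Fubini's theorem and Lemma \ref{geom}(c) now give $\int^\infty\Psi(s)Q(s)\,ds/s<\infty$. Fubini's theorem and \eqref{energy} then give $\int_{x^*}^\infty\eta Q<\infty$. Thus $\int_{x^*}^\infty\Delta Q<\infty$.

For $v=s+it\in F(\cG\cap T)$ we have $s\geq x^*$, $|\phi'(v)|\leq2/|v|$ and $\re\phi(v)\asymp\log|v|$. Using \eqref{doubling} once more, we obtain
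\begin{align*}
\sum_{k\geq1}\EE\big[\one_\cG(\zeta_k)\Delta(x_{k+1})\big]
&\leq C\int_{x^*}^\infty\Delta(s)p(\log s)\int_\RR\frac{(1+\log(|v|/s))^{15}}{|v|^2}\,dt\,ds\\
&\leq C\int_{x^*}^\infty\Delta Q<\infty .
\end{align*}
By \eqref{keyest} and the Borel-Cantelli lemma, almost surely there are only finitely many $k$ with $\zeta_k\in\cG$ and $\zeta_{k+1}\notin\cG$. By Lemma \ref{geom}(b) and L\'evy's lemma, a surviving chain has $\zeta_k\in\cG$ infinitely often, and hence for all large $k$. The convergence of $\sum\Delta(x_k)$ now follows from the last display.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Suppose that $\area\cJ(f)>0$. By \eqref{trap}, orbits in $\cJ(f)$ stay in $\{|z|>e^{300}R\}$, so they consist of expanding points. By Lemma \ref{transfer}(b), the chain survives with positive probability.

By Lemma \ref{as} and the Markov property, we may restart the chain at a late time, which we relabel as time $1$. Since the law of $x_k$ on $(0,\infty)$ is absolutely continuous, we find a bounded interval $I\subset[4e,\infty)$ with the following property. If $x_1$ is distributed according to the finite measure $\nu_1\one_I\,dx$, then the event
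\[
\zeta_k\in\cG\ \text{ for all }k\geq1,\qquad\sum_{k\geq1}\Delta(x_k)<\infty
\]
has positive measure. We keep the symbols $\PP$ and $\EE$ for this unnormalized chain. If $\zeta_1,\dots,\zeta_{k-1}\in\cG$, then $x_k\geq4E^k(1)$, since $x_{l+1}\geq e^{x_l/2}$ for $l<k$.

Let $Z_k=\prod_{l<k}\Lambda_l(\zeta_l)$, understood as $0$ once some $\zeta_l$ lies outside $\cG$. By \eqref{keyest}, $Z_k\prod_{l<k}(1+\Delta(x_l))^{-1}$ is a non-negative supermartingale, so it is almost surely bounded. Hence the event above contains an event $A$ with $\PP(A)>0$ on which $Z_k\leq L$ for all $k$, where $L$ is a constant. By Lemma \ref{change} and induction,
\[
\EE\big[\one_{\{Z_k>0\}}Z_k^{-1}\chi(x_k)\big]\leq\int\chi\nu_k\qquad\text{for }\chi\geq0 .
\]
With $t_k=\log^kx_k$ we deduce that
\begin{equation}\label{ac}
\PP(A\cap\{t_k\in U\})\leq L\meas U\qquad\text{for every Borel set }U .
\end{equation}

On $A$ we have $x_k/2\leq\log x_{k+1}\leq2x_k$ for all $k$. Induction on $j$ gives $x_k/4\leq\log^jx_{k+j}\leq4x_k$. The lengths of the intervals $\log^k[x_k/4,4x_k]$ tend to $0$. Therefore $t_k$ converges on $A$ to a limit $t$, and $x_k/4\leq E^k(t)\leq4x_k$. It follows that
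\[
\sum_k\frac{\Psi(E^k(t)/4)}{E^k(t)}\leq4\sum_k\frac{\Psi(x_k)}{x_k}<\infty\qquad\text{on }A .
\]
By Fatou's lemma, \eqref{ac} holds with $t$ in place of $t_k$ for open sets $U$, and hence for all Borel sets. So the series on the left converges for $t$ in a set of positive measure. Thus $\Psi(x/4)$ is summable, and by Lemma \ref{onedim} so is $n_K$. This is a contradiction. Hence $\area\cJ(f)=0$, and $\area\cI(f)=0$ because $f\in\cB$.
\end{proof}

\section{Adaptation to entire functions of small growth}

The tracts are now replaced by the product representation of $f$. Throughout this section $\zeta=x+iy$ and $u(\zeta)=\log|f(e^\zeta)|$, and $F$ denotes a branch of $\log f(e^\zeta)$. The symbol $\EE_x$ stands for the mean over $0\leq y\leq2\pi$. With $x_k=\log r_k$, the chain \eqref{chain} reads $x_{k+1}=u(x_k+iY_k)$.

\subsection{Positive area}
Let $f$ satisfy the hypotheses of Theorem \ref{small}(i). Then $f$ has order zero, so $f(z)=bz^p\prod_{j\geq1}(1-z/a_j)$, where $\alpha_j=\log|a_j|$ is non-decreasing. Let $n(x)$ be the number of zeros in $\{|z|\leq e^x\}$ and let $m(x)=\EE_xu$. By Jensen's formula, $m$ is convex with right derivative $n$. Choose $\xi_0$ so large that, for $x\geq\xi_0$,
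\[
m(x)\geq4x,\qquad200\leq n(x)\leq e^{x/8},\qquad\log n(x)\leq2x\varepsilon(x).
\]
The last inequality follows from $n(x)\leq m(x+1)$ and \eqref{growth0}. Put $\xi_k=m^k(\xi_0)$.

\begin{lemma}\label{deltas}
The numbers $\delta_k=\sup\{x^{-1}\log n(x):\xi_k\leq x\leq\xi_{k+1}\}$ have a finite sum.
\end{lemma}

\begin{proof}
Since $\sum\xi_k^{-1/2}<\infty$, we need only consider the indices $k_1<k_2<\dots$ for which $\delta_k>\xi_k^{-1/2}$. For such $k$ we have
\[
\xi_{k+3}\geq m(\xi_{k+1}+1)\geq n(\xi_{k+1})\geq\exp\sqrt{\xi_k}.
\]
Hence $\xi_{k_{i+6}}\geq E(\xi_{k_i})$ for large $i$. As $\delta_k\leq2\varepsilon(\xi_k)$, the lemma follows from \eqref{series}.
\end{proof}

Call $x\geq\xi_1$ \emph{regular} if $n(x+t)\leq e^{t/2}n(x)$ for all $t\geq0$. With $\|\zeta\|=\dist(\zeta,2\pi i\ZZ)$, put
\[
\kappa(\zeta)=\sum_{j\geq1}\frac{e^{-|x-\alpha_j|/2}}j\Big(1+\frac1{\|\zeta-\log a_j\|}\Big).
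\]
For a large constant $C_0$, let $w(\zeta)=(1-C_0\kappa(\zeta))^+$ if $x$ is regular, and $w(\zeta)=0$ otherwise.

\begin{lemma}\label{weight}
If $C_0$ is large enough, then the following statements hold.
\begin{itemize}
\item[(a)] If $w(\zeta)>0$, then $e^\zeta$ is expanding and $|m^{-1}(u(\zeta))-x|\leq1$.
\item[(b)] $\int\EE_x[w\,\chi(u)]\,dx\leq\int_{\xi_1}^\infty\chi(s)\,ds/n(m^{-1}(s))$ for every measurable $\chi\geq0$.
\item[(c)] $\int_{\xi_1}^X\EE_x(1-w)\,dx\leq C\log n(2X)$ for $X\geq\xi_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x$ be regular, and write $n=n(x)$ and $\kappa=\kappa(\zeta)$. For all $j$ we have $j\leq n(\alpha_j)\leq e^{|x-\alpha_j|/2}n$, and so
\begin{equation}\label{reg}
e^{-|x-\alpha_j|}\leq n\,e^{-|x-\alpha_j|/2}/j .
\end{equation}
Moreover,
\begin{align*}
u(\zeta)-m(x)&=\sum_{\alpha_j\leq x}\log|1-a_je^{-\zeta}|+\sum_{\alpha_j>x}\log|1-e^\zeta/a_j|,\\
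F'(\zeta')-n&=\sum_{\alpha_j\leq x}\frac1{e^{\zeta'}/a_j-1}+\sum_{\alpha_j>x}\frac1{1-a_je^{-\zeta'}} .
\end{align*}
For $|\zeta'-\zeta|\leq1$, the $j$-th term in the second line has modulus at most $Ce^{-|x-\alpha_j|}(1+1/\|\zeta'-\log a_j\|)$. The same bound with $\zeta'=\zeta$ holds in the first line. There the mean over $y$ of the modulus of the $j$-th term is at most $Ce^{-|x-\alpha_j|}$, whether or not $x$ is regular. Thus \eqref{reg} gives, for $|\zeta'-\zeta|\leq1$ and $|x'-x|\leq3$,
\begin{equation}\label{four}
\begin{aligned}
|u(\zeta)-m(x)|&\leq C\kappa n,&\qquad|F'(\zeta')-n|&\leq C\kappa(\zeta')n,\\
\EE_{x'}|u-m(x')|&\leq C\kappa n,&|n(x')-n|&\leq C\kappa n,
\end{aligned}
\end{equation}
with an absolute constant $C$.

(a) Let $\kappa<1/C_0$. If $|\alpha_j-x|\leq1$, then $j\leq2n$, so $\|\zeta-\log a_j\|\geq C_0/(4n)$. Hence $f\circ\exp$ has no zeros in $D(\zeta,100/n)$. In $D(\zeta,50/n)$ we therefore have $\kappa(\zeta')\leq C\kappa$, and so $|F'-n|\leq n/2$. Thus $F$ is univalent in this disk, its image contains $D(F(\zeta),25)$, and the derivative of its inverse is at most $2/n$. So $e^\zeta$ is expanding. The second assertion follows from the first and last estimates in \eqref{four}.

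(b) Write $x_s=m^{-1}(s)$. By Cartan's identity, the right derivative of $x\mapsto\EE_x\max\{u,s\}$ is the mean over $t$ of the number of solutions of $f(z)=e^{s+it}$ in $\{|z|\leq e^x\}$. Integrating over $[x_s+1,x_s+2]$, we see that for $x=x_s+1$ this mean is at most
\[
L(s):=m(x_s+2)-m(x_s+1)+\EE_{x_s+2}|u-m(x_s+2)| .
\]
By (a), all solutions $z=e^\zeta$ with $w(\zeta)>0$ are counted here. A change of variables gives
\begin{equation}\label{flux}
\int\EE_x\Big[\one_{\{w>0\}}\frac{|F'|^2\chi(u)}{L(u)\,n(x_u)}\Big]dx\leq\int_{\xi_1}^\infty\frac{\chi(s)}{n(x_s)}\,ds .
\end{equation}
If $w(\zeta)>0$ and $s=u(\zeta)$, then by \eqref{four} both $L(s)$ and $n(x_s)$ are at most $(1+C\kappa)n$, while $|F'(\zeta)|\geq(1-C\kappa)n$. Hence $w(\zeta)\leq|F'(\zeta)|^2/(L(s)n(x_s))$ if $C_0$ is large, and (b) follows from \eqref{flux}.

(c) If $x\in[\xi_1,X]$ is not regular, then $\log n(x+t)-\log n(x)>t/2$ for some $t>0$. Here $t<x$, because $n(x+t)\leq e^{(x+t)/8}$. By the weak type maximal inequality for the measure $d\log n$ on $[\xi_0,2X]$, these $x$ have measure at most $C\log n(2X)$. Since $1/\|\zeta\|$ is locally integrable with respect to area,
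\[
\int_{\xi_1}^X\EE_x\kappa\,dx\leq C\sum_{\alpha_j\leq2X}\frac1j+C\sum_{\alpha_j>2X}e^{-\alpha_j/4}\leq C\log n(2X).
\]
These two estimates give (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}(i)]
Let $\mu_k$ be the right derivative of $m^{-k}$ on $[\xi_k,\infty)$. It is non-increasing and at most $2^{-k}$, and $\mu_{k+1}(s)=\mu_k(m^{-1}(s))/n(m^{-1}(s))$.

Start the chain at a large time $l$ with the density $q_l=\mu_l\one_{[\xi_{l+2},\xi_{l+3}]}$, which has mass $\xi_3-\xi_2$. Given $q_k\leq\mu_k$, define $q_{k+1}$ by
\[
\int\chi\,q_{k+1}=\int\min\{q_k(x),\mu_k(x+1)\}\,\EE_x[w\,\chi(u)]\,dx .
\]
Where $w>0$ we have $\mu_k(x+1)\leq\mu_k(m^{-1}(u))$ by Lemma \ref{weight}(a). So Lemma \ref{weight}(b) shows that $q_{k+1}$ exists and that $q_{k+1}\leq\mu_{k+1}$. By (a) again, $m^{-k}(x_k)$ changes by at most $2^{-k}$ in a step with $w>0$. Hence $q_k$ vanishes outside $[\xi_{k+1},\xi_{k+4}]$.

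We have $\int(\mu_k(x)-\mu_k(x+1))\,dx\leq2^{-k}$ and $\mu_k(x)\leq\frac2x\int_{x/2}^x\mu_k$. With Lemma \ref{weight}(c) we obtain
\begin{align*}
\int q_k-\int q_{k+1}&\leq2^{-k}+\int_{\xi_{k+1}}^{\xi_{k+4}}\mu_k(x)\EE_x(1-w)\,dx\\
&\leq2^{-k}+C\int_{\xi_k}^{\xi_{k+4}}\mu_k(s)\frac{\log n(4s)}s\,ds\\
&\leq2^{-k}+C\xi_4(\delta_k+\dots+\delta_{k+4}).
\end{align*}
By Lemma \ref{deltas}, $\inf_k\int q_k>0$ if $l$ is large. The law of $x_k$ on the event that $w>0$ at all earlier steps dominates $q_k\,dx$. So, with positive probability, $w>0$ at every step. In that case all points visited are expanding, and $x_{k+1}\geq m(x_k-1)\geq2x_k$. Lemma \ref{transfer}(a) gives $\area\cI(f)>0$.
\end{proof}

\subsection{Zero area}
Let $\varepsilon$ be as in Theorem \ref{small}(ii). As in \cite{RS} and \cite{BC}, we take a product with real zeros and a superattracting fixed point at $0$. Our function behaves like one of order $3/4$ on a sparse sequence of annuli. For $t>0$ put
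\[
\delta(t)=\tfrac1{100}\min\big\{1,\max\{\varepsilon(E^2(t)),\,t^{-2/3}\}\big\}.
\]
Then $\delta$ is non-increasing, and $\sum_k\delta(E^k(x))=\infty$ for every $x>0$. Let
\[
L_j=[\,j^4,\ j^4+j^3\delta(j^4)\,],\qquad\lambda(x)=\frac34\meas\Big([0,x]\cap\bigcup_{j\geq1}L_j\Big).
\]
The length of $L_j$ lies between $j^{1/3}/100$ and the integral of $\delta$ over $[(j-1)^4,j^4]$. For large $x$ we thus have
\begin{equation}\label{lambda}
cx^{1/3}\leq\lambda(x)\leq\int_0^x\delta\leq\tfrac1{100}\min\big\{x,\ \log x+x\varepsilon(e^x)+3x^{1/3}\big\}.
\end{equation}
Choose $a_i\geq1$ so that, for $x\geq0$, the number of $a_i\leq e^x$ is $n(x):=\lfloor e^{\lambda(x)}\rfloor$. Define
\[
f(z)=z^2\prod_{i\geq1}\Big(1+\frac z{a_i}\Big)^2 .
\]
In the strip $\{|y|<\pi\}$ we use the branch
\begin{equation}\label{Fint}
F(\zeta)=2\zeta+2\sum_{i\geq1}\log\Big(1+\frac{e^\zeta}{a_i}\Big)=2\zeta+2\int_0^\infty\frac{n(t)}{1+e^{t-\zeta}}\,dt .
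\end{equation}
Since $\lambda'\leq3/4$, we get $\log M(e^x,f)=F(x)\leq Cxn(x)$ for large $x$. By \eqref{lambda} and the inequality $x\varepsilon(e^x)\geq\sqrt x$, the function $f$ satisfies \eqref{growth0}. Its order is less than $1/2$.

In the upper half-plane $\im(f'/f)<0$, so $\log f$ is univalent there. Moreover, $F$ is real and increasing on $\RR$, and $\im F(\zeta)\geq2y$ for $0<y<\pi$. Hence $F$ is univalent in the strip. For $0\leq y<\pi$, all terms of $F'(\zeta)=2+2\sum e^\zeta/(e^\zeta+a_i)$ have their argument in $[0,y]$. Therefore
\begin{equation}\label{Fprime}
|F'(\zeta)|\geq n(x)\cos(y/2)\quad\text{for }x\geq0,\qquad|F'(\zeta)|\geq2\quad\text{for }|y|\leq\pi/2 .
\end{equation}

Let $X$ be the complement of the attracting basin of $0$, and let $\widehat X=\exp^{-1}(X)$. This is a closed set contained in some right half-plane. A point $\zeta$ of the strip lies in $\widehat X$ if and only if $F(\zeta)$ does.

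\begin{lemma}\label{thin}
For each $r>0$ we have $\dens(\widehat X,D(\zeta,r))\to0$ as $\re\zeta\to+\infty$.
\end{lemma}

\begin{proof}
Let $R_j$ be the rectangle in which $x$ lies in the middle third of $L_j$ and $3\pi/4\leq y\leq7\pi/8$. Uniformly on $R_j$, as $j\to\infty$, formula \eqref{Fint} gives
\[
e^{-\lambda(x)}F(\zeta)=2\int_\RR\frac{e^{3t/4}}{1+e^{t-iy}}\,dt+o(1)=\frac{2\pi e^{3iy/4}}{\sin(3\pi/4)}+o(1).
\]
Indeed, $\lambda$ has slope $3/4$ on $L_j$, the ranges outside $L_j$ contribute $\cO(xe^{-\meas L_j/12})$, and the integer part and the term $2\zeta$ contribute $\cO(xe^{-\lambda(x)})$. As $\cos(3y/4)\leq-c$, the rectangle $R_j$ is disjoint from $\widehat X$ for large $j$.

Let $B(x)$ be the density of $\widehat X$ in $P_x=[x,x+x^{4/5}]\times[-\pi,\pi]$, and let $B^*(x)$ be the maximum of $B$ on $[2x,e^x]$. Let $x$ be large, and let $S$ be a square of side $x^{-3}$ whose centre $\zeta$ satisfies $x\leq\re\zeta\leq2x$ and $|\im\zeta|\leq\pi-1/x$. We claim that
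\begin{equation}\label{square}
\dens(\widehat X,S)\leq B^*(x)+C/x .
\end{equation}
Write $n=n(\re\zeta)$ and $\ell=|F'(\zeta)|x^{-3}$. Then $\ell\geq cnx^{-4}$ by \eqref{Fprime}, and $n$ grows faster than any power of $x$ by \eqref{lambda}. By Koebe's theorem, $F'=(1+\cO(x^{-2}))F'(\zeta)$ on $S$. So $F(S)$ has area at least $\ell^2/2$ and perimeter at most $5\ell$. The real part on $F(S)$ is at most $Cxn\leq e^x$.

Tile the half-plane $\{\re v\geq2x\}$ by rectangles of the form $P_t+2\pi ik$, with $t\geq2x$ and $k\in\ZZ$. Those which meet $F(S)$ have diameter at most $C(xn)^{4/5}\leq\ell/x$, and the density of $\widehat X$ in them is at most $B^*(x)$. Those which meet $\partial F(S)$ have total area $\cO(\ell^2/x)$. So has the part of $F(S)$ in $\{|\re v|\leq2x\}$, while $\widehat X$ does not meet $\{\re v<-2x\}$. This proves \eqref{square}.

The rectangles $R_j$ occupy a proportion at least $c\delta(2x)$ of $P_x$. Tiling $P_x$ by small squares, we deduce from \eqref{square} that
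\[
B(x)\leq(1-c\delta(2x))B^*(x)+C/x .
\]
Put $t_0=x$ and choose $t_{k+1}\in[2t_k,e^{t_k}]$ with $B(t_{k+1})=B^*(t_k)$. Then
\[
B(x)\leq\prod_{k\geq0}(1-c\delta(2t_k))+\sum_{k\geq0}\frac C{t_k}.
\]
The product vanishes because $2t_k\leq E^{k+1}(x)$. Hence $B(x)\leq2C/x$, and the lemma follows from \eqref{square}.
\end{proof}

We finish with an argument on density points, of the kind used in \cite{Sta} and \cite{BC}. In contrast to these papers, we do not need the postsingular set to stay away from the Julia set.

\begin{proof}[Proof of Theorem \ref{small}(ii)]
The critical points of $f$ are real, and $f\geq0$ on $\RR$. There are no finite asymptotic values, since the order is less than $1/2$. Thus all branches of $f^{-1}$ are defined in $\Omega=\CC\setminus[0,\infty)$, and they map $\Omega$ into the upper or the lower half-plane.

Let $z_0\in X$ be a point whose orbit avoids $\RR$. This excludes only a set of zero area. Write $f^k(z_0)=e^{\zeta_k}$, where $\zeta_k=x_k+iy_k$ and $0<|y_k|<\pi$. We claim that there is an absolute constant $r>0$ with the following property. For $k$ in some infinite set there are univalent maps $\phi_k:D(\zeta_k,2r)\to\CC$ with
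\[
f^k\circ\phi_k=\exp,\qquad\phi_k(\zeta_k)=z_0,\qquad\phi_k'(\zeta_k)\to0 .
\]
Note that for every $k$ a univalent map with the first two properties exists on $D(\zeta_k,|y_k|)$.

Suppose first that $|y_k|\geq1$ for infinitely many $k$. The hyperbolic density of the half-plane at $e^{\zeta_k}$ is $1/\cos(y_k/2)$ times that of $\Omega$. By the Schwarz-Pick lemma, $f$ expands the hyperbolic metric of $\Omega$ at this point by at least this factor. The claim follows, with the set of all $k$ for which $|y_k|\geq1$.

Otherwise $|y_k|<1$ for large $k$, and then $|F'(\zeta_k)|\geq2$ by \eqref{Fprime}. We have $|\im F(\zeta_k)|\geq1$ infinitely often, since otherwise $|y_{k+1}|\geq2|y_k|$ for all large $k$. For these $k$, Koebe's theorem gives
\[
|y_k||F'(\zeta_k)|\geq c|F(\zeta_k)-F(x_k)|\geq c .
\]
So $F(D(\zeta_k,|y_k|))$ contains a disk of fixed radius around $F(\zeta_k)$, and the claim holds for the indices $k+1$.

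Next we show that $X$ has empty interior. Otherwise we could choose $z_0$ in the interior, and then $D(\zeta_k,r)\subset\widehat X$ for the large $k$ of the claim. By Lemma \ref{thin}, these $\zeta_k$ would be bounded. The spherical derivatives of $f^k$ at $z_0$ would then be unbounded. This contradicts Montel's theorem, since the iterates omit a neighbourhood of $0$ on $X$. It follows that $X=\cJ(f)$, and in particular $\cI(f)\subset\cJ(f)$.

Finally, $\widehat X$ is closed, periodic and nowhere dense. By Lemma \ref{thin} and compactness,
\[
\sup_{\zeta\in\CC}\dens(\widehat X,D(\zeta,r))<1 .
\]
Koebe's theorem, applied to the maps $\phi_k$, now shows that $z_0$ is not a density point of $X$. As this holds for almost every $z_0\in X$, we conclude that $\area\cJ(f)=0$.
\end{proof}

\begin{thebibliography}{MSS83}

\bibitem[AB12]{AB}
M.~Aspenberg and W.~Bergweiler, \emph{Entire functions with Julia sets of positive measure}, Math. Ann. \textbf{352} (2012), 27--54.

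\bibitem[Ahl73]{Ahl}
L.~V. Ahlfors, \emph{Conformal invariants: topics in geometric function theory}, McGraw-Hill, New York, 1973.

\bibitem[BC16]{BCh}
W.~Bergweiler and I.~Chyzhykov, \emph{Lebesgue measure of escaping sets of entire functions of completely regular growth}, J. London Math. Soc. (2) \textbf{94} (2016), 639--661.

\bibitem[BC26]{BC}
W.~Bergweiler and W.~Cui, \emph{Entire functions of small order with escaping sets of measure zero}, arXiv:2612.04909 (2026).

\bibitem[Ber18]{Ber}
W.~Bergweiler, \emph{Lebesgue measure of Julia sets and escaping sets of certain entire functions}, Fund. Math. \textbf{242} (2018), 281--301.

\bibitem[BR25]{BR}
W.~Bergweiler and L.~Rempe, \emph{The escaping set in transcendental dynamics}, Jahresber. Dtsch. Math.-Ver. \textbf{127} (2025), 1--141.

\bibitem[Cui20]{Cui}
W.~Cui, \emph{Lebesgue measure of escaping sets of entire functions}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 89--116; arXiv:1608.04600.

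\bibitem[EL92]{EL}
A.~Eremenko and M.~Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier \textbf{42} (1992), 989--1020.

\bibitem[EY11]{EY}
A.~Eremenko and P.~Yuditskii, \emph{Comb functions}, arXiv:1109.1464 (2011).

\bibitem[Kak48]{Kak}
S.~Kakutani, \emph{On equivalence of infinite product measures}, Ann. of Math. (2) \textbf{49} (1948), 214--224.

\bibitem[McM87]{McM}
C.~T. McMullen, \emph{Area and Hausdorff dimension of Julia sets of entire functions}, Trans. Amer. Math. Soc. \textbf{300} (1987), 329--342.

\bibitem[MSS83]{MSS}
R.~Ma\~n\'e, P.~Sad and D.~Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 193--217.

\bibitem[Rem09]{Rem}
L.~Rempe, \emph{Rigidity of escaping dynamics for transcendental entire functions}, Acta Math. \textbf{203} (2009), 235--267.

\bibitem[RS13]{RS}
P.~J. Rippon and G.~M. Stallard, \emph{A sharp growth condition for a fast escaping spider's web}, Adv. Math. \textbf{244} (2013), 337--353.

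\bibitem[S{\l}o91]{Slo}
Z.~S{\l}odkowski, \emph{Holomorphic motions and polynomial hulls}, Proc. Amer. Math. Soc. \textbf{111} (1991), 347--355.

\bibitem[Sta90]{Sta}
G.~M. Stallard, \emph{Entire functions with Julia sets of zero measure}, Math. Proc. Cambridge Philos. Soc. \textbf{108} (1990), 551--557.

\bibitem[Wil91]{Wil}
D.~Williams, \emph{Probability with martingales}, Cambridge University Press, Cambridge, 1991.

\end{thebibliography}

\end{document}
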